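# Removable singularities for Stokes' theorem on normal currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary compactly supported normal current, we characterize the sets on which a bounded differential form may be discontinuous, and may fail to be pointwise Lipschitz, without invalidating Stokes' formula. No charts, rectifiability or density bounds are assumed. We deduce that Julia's generalized Stokes theorem holds with bi-Lipschitz charts, which answers his question. We also prove it for mass-minimizing integral currents of every codimension with Lipschitz, or uniformly rectifiable, boundary. Finally, we construct a counterexample whose existence Julia conjectured.

## 1. Introduction

We use the notation of [F]. Throughout, $T$ is a normal $m$-current in $\mathbb R^n$, $1\le m\le n$, with compact support $X$. We write $\mu=\|T\|$ and $\beta=\|\partial T\|$.

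A *form* is a bounded Borel map $\omega:X\to\Lambda^{m-1}\mathbb R^n$, and covectors carry the comass norm. A form is *pointwise Lipschitz at $x$* if $|\omega(y)-\omega(x)|=O(|y-x|)$ as $y\to x$ in $X$. If this holds $\mu$-a.e., the function $d_T\omega=\langle d\omega,\vec T\rangle$ is defined $\mu$-a.e. (Section 2). For rectifiable $T$ it is the usual approximate tangential differential.

Let $E_0\subset E\subset X$ with $\mu(E)=0$. We call the pair $(E_0,E)$ **removable** if
$$\partial T(\omega)=\int d_T\omega\,d\mu \tag{S}$$
for every form $\omega$ that is continuous at each point of $X\setminus E_0$, is pointwise Lipschitz at each point of $X\setminus E$, and has $d_T\omega\in L^1(\mu)$.

### 1.1. Known results

For sets of finite perimeter ($m=n$), Pfeffer [Pf] proved (S) when $\mathcal H^{m-1}(E_0)=0$ and $E$ is $\mathcal H^{m-1}$ $\sigma$-finite. See [MP, K] for non-absolutely convergent versions. For closed sets and the distributional divergence in Euclidean space, these conditions are necessary and sufficient. This is due to Moonens [Mo] and Phuc–Torres [PT] for bounded fields, and to de Valeriola–Moonens [VM] and Ponce [Po] for continuous fields.

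Kuncová and Malý [KM] obtained a Stokes formula for metric currents in terms of their non-absolutely convergent integral. Julia [J2] treated all one-dimensional integral currents.

For singular currents of general dimension and codimension, the strongest removability result I know is Julia's [J1]. He calls a set $A$ *disposable* if there are Borel sets $G_j$ with
$$A\cap\operatorname{spt}(T\llcorner G_j)=\emptyset,\qquad \mathbf M(T-T\llcorner G_j)\to0,\qquad \sup_j\mathbf M(\partial(T-T\llcorner G_j))<\infty .$$
It is *strongly disposable* if these boundary masses can be made to tend to zero.

**Julia's theorem** [J1, Theorem A]. *Let $T$ be an integral current that is locally of the form $\theta\,\phi_\#(\mathbf E^m\llcorner A)$ outside a compact disposable set $\Sigma$. Here $\theta\in\mathbb Z$, $A\subset \mathbb R^m$ is a bounded set of finite perimeter, and $\phi$ is $C^1$ and bi-Lipschitz on $\overline A$. If $E_0$ is strongly disposable and $E_1$ is $\mathcal H^{m-1}$ $\sigma$-finite, then $(E_0,E_0\cup E_1\cup\Sigma)$ is removable.*

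Julia applies this to semi-algebraic chains, and to mass minimizers of codimension one with multiplicity-one $C^{1,\alpha}$ boundary. He also shows that on a general integral current one point can fail to be removable, even for continuous forms. He asks whether bi-Lipschitz charts suffice, and notes that his method does not reach minimizers of higher codimension.

### 1.2. New results

A *piece* of $T$ is a normal current $T\llcorner w$ with $w\in L^\infty(\mu)$.

**Definition.** The pair $(E_0,E)$ is **excisable** if the following holds. Let there be given

- a compact set $K\subset E$ and a number $\varepsilon>0$,
- a nonincreasing sequence of continuous functions $\rho_k:X\to[0,\infty)$ tending to zero at each point of $X\setminus E_0$,
- a sequence of nonnegative functions $g_k\in L^1(\mu)$.

Then there are finitely many pieces $R_1,\dots,R_N$ such that
$$K\cap\operatorname{spt}\Big(T-\sum_{k=1}^NR_k\Big)=\emptyset,\qquad \sum_{k=1}^N\Big(\int\rho_k\,d\|\partial R_k\|+\int g_k\,d\|R_k\|\Big)<\varepsilon. \tag{1}$$

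**Theorem A.** *Let $T$ be any compactly supported normal current, and let $E_0\subset E\subset X$ with $\mu(E)=0$. Then $(E_0,E)$ is removable if and only if it is excisable. If it is not, the form violating (S) can be chosen $C^\infty$ outside a compact subset of $E$.*

Remark 5 gives simpler versions of the criterion in two main cases. The next theorem gives a practical way to verify it.

A *cutoff* is a function $u\in C_c^\infty(\mathbb R^n)$ with $0\le u\le1$. Using countable families of cutoffs, define the outer measure
$$\mathcal P_T(A)=\lim_{\delta\downarrow0}\ \inf\Big\{\sum_i\mathbf M(T\llcorner du_i):\ A\subset\bigcup_i\operatorname{int}\{u_i=1\},\ \ \sum_i\int u_i\,d\mu<\delta\Big\}.$$
Let $Z_T=\{x:\Theta^{*m}(\mu,x)=\infty\}$.

**Theorem B.** *For every compactly supported normal current, $(E_0,E)$ is removable in each of the following cases.*

1. *$\mathcal P_T(E_0)=0$, and $E$ is a countable union of sets of finite $\mathcal P_T$ measure.*
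2. *$\mathcal H^{m-1}(E_0)=0$, $E$ is $\mathcal H^{m-1}$ $\sigma$-finite, and $\mathcal P_T(E\cap Z_T)=0$.*

Thus Pfeffer's conditions suffice whenever $T$ has finite upper density at the points of $E$, however large its singular set is.

**Theorem C.** *Julia's theorem holds with charts $\phi$ that are only bi-Lipschitz. If $E_0=\emptyset$, no charts are needed: it suffices that the compact disposable set $\Sigma$ contain $Z_T$.*

**Theorem D.** *Let $T$ be a mass-minimizing integral current in $\mathbb R^n$, of any dimension $m\ge2$ and any codimension. Suppose that $\mathcal H^{m-1}(E_0)=0$ and that $E$ is $\mathcal H^{m-1}$ $\sigma$-finite. If $E\cap\operatorname{spt}\partial T$ is contained in a countable union of uniformly $(m-1)$-rectifiable sets, then $(E_0,E)$ is removable.*

The last hypothesis holds for every $E$ if $\operatorname{spt}\partial T$ lies in countably many $(m-1)$-dimensional Lipschitz submanifolds. These may intersect, and the boundary multiplicity is arbitrary. I do not know whether the hypothesis can be dropped.

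The final result confirms the conjecture stated after Theorem B of [J1].

**Theorem E.** *There is an integral $2$-current in $\mathbb R^3$ whose only singular point is $0$, with $\{0\}$ disposable, and a bounded form $\omega$, smooth on $X\setminus\{0\}$, such that $d_T\omega=0$ and $\partial T(\omega)\ne0$.*

**Sources of the methods.** Section 3 uses the Lipschitz truncation behind Stepanov's theorem. It works with smooth cutoffs in place of partitions, as do [KMP, KM]. Section 4 is inspired by the duality theory of charges [DP] and by the series construction in [Po], which goes back to Boccardo, Gallouët and Orsina. Section 7 combines the classical monotonicity computation with singular integral estimates.

## 2. The differential and the Stokes defect

Write $T_w=T\llcorner w$ and $\mathcal B=\{w\in L^\infty(\mu):\mathbf M(\partial T_w)<\infty\}$. For smooth $u$ and $w\in\mathcal B$,
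$$\partial T_{uw}=(\partial T_w)\llcorner u-T_w\llcorner du,\qquad \mathbf M(T_w\llcorner du)\le\int|w||\nabla u|\,d\mu. \tag{2}$$
So $\mathcal B$ contains the smooth functions and is stable under multiplication by them. The identity in (2) is one of measures, so it applies to all bounded Borel forms.

The next lemma is standard; compare [AK], and see [AM] for a pointwise interpretation.

**Lemma 1.** *For each Lipschitz form $\eta$ on $\mathbb R^n$ there is a unique $d_T\eta\in L^\infty(\mu)$ such that $\int w\,d_T\eta\,d\mu=\partial T_w(\eta)$ for all $w\in\mathcal B$. If $\eta=0$ on a compact set $F$, then $d_T\eta=0$ $\mu$-a.e. on $F$.*

*Proof.* Uniqueness holds because $\mathcal B$ contains the smooth functions. Let smooth forms $\eta_j$ converge uniformly to $\eta$ with bounded Lipschitz constants. The functions $\langle d\eta_j,\vec T\rangle$ are uniformly bounded, and each weak* cluster point satisfies the required identity. Hence $d_T\eta$ exists and is their weak* limit.

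If $\eta=0$ on $F$, we may choose each $\eta_j$ to vanish near $F$. To do so, replace each coefficient $a$ of $\eta$ by $\operatorname{sgn}(a)(|a|-1/j)^+$ and mollify. $\square$

For a form $\omega$, put
$$F_k=\{x\in X:|\omega(y)-\omega(x)|\le k|y-x|\text{ for all }y\in X\}. \tag{3}$$
These sets are compact and increase with $k$. Since $\omega$ is bounded, their union is the set where $\omega$ is pointwise Lipschitz. Suppose this union has full $\mu$-measure. On $F_k$ define $d_T\omega=d_T\eta$, where $\eta$ is any Lipschitz extension of $\omega|_{F_k}$.

By Lemma 1 this is well defined $\mu$-a.e. Moreover, $d_T\omega=d_T\eta$ a.e. on any compact set where $\omega$ agrees with a Lipschitz form $\eta$. Consequently $d_T$ is linear. For smooth $u$ we also have
$$d_T(u\omega)=u\,d_T\omega+\langle du\wedge\omega,\vec T\rangle, \tag{4}$$
since this holds for Lipschitz forms by (2).

If $T$ is rectifiable, $\mu$ is carried by countably many $C^1$ submanifolds. On each of them, the tangential derivatives of the $\eta_j$ in Lemma 1 converge weak* to those of $\eta$. Hence $d_T\omega$ is the approximate tangential differential of $\omega$ evaluated on $\vec T$, as in [J1].

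Call $\omega$ *admissible* if it is pointwise Lipschitz $\mu$-a.e. and $d_T\omega\in L^1(\mu)$. Its *defect* is the linear functional
$$D_\omega(w)=\partial T_w(\omega)-\int w\,d_T\omega\,d\mu,\qquad w\in\mathcal B.$$
Formula (S) says that $D_\omega(1)=0$. By Lemma 1, (2) and (4),
$$D_\eta=0\ \text{ for Lipschitz }\eta,\qquad D_{u\omega}(w)=D_\omega(uw)\ \text{ for smooth }u. \tag{5}$$

For compact $K$, let $I_K=\{w\in\mathcal B:K\cap\operatorname{spt}T_w=\emptyset\}$. Given weights $\rho_k,g_k$, write
$$p_k(w)=\int\rho_k\,d\|\partial T_w\|+\int g_k|w|\,d\mu .$$
Condition (1) asks for $w_1,\dots,w_N\in\mathcal B$ with $1-\sum w_k\in I_K$ and $\sum p_k(w_k)<\varepsilon$.

## 3. Excisable pairs are removable

The set $E$ may be dense in $X$. The main step is to concentrate the defect on a compact subset of it.

**Lemma 2.** *Let $\omega$ be admissible, continuous at each point of $X\setminus E_0$, and pointwise Lipschitz at each point of $X\setminus E$. For every $\varepsilon>0$ there are a compact set $K\subset E$, a form $\tilde\omega$ continuous at each point of $X\setminus E_0$, and $f\in L^1(\mu)$, such that*
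$$L(w)=\partial T_w(\tilde\omega)-\int wf\,d\mu$$
*vanishes on $I_K$ and satisfies $|L(1)-D_\omega(1)|\le\varepsilon(1+\mathbf M(\partial T))$.*

*Proof.* Let $F_k$ be the sets (3) for $\omega$. We construct cutoffs $u_k$, equal to $1$ near $F_k$, and admissible forms $\omega_k$ with $\omega_0=\omega$. They will satisfy
$$\omega_k=\psi_k\omega+\text{(a Lipschitz form)},\qquad \psi_k=\prod_{j\le k}(1-u_j), \tag{6}$$
$$\sup_X|\omega_k-\omega_{k-1}|+\|d_T\omega_k-d_T\omega_{k-1}\|_{L^1(\mu)}\le2^{-k}\varepsilon. \tag{7}$$

Suppose $\omega_{k-1}$ has been constructed. If $F_k=\emptyset$, take $u_k=0$ and $\omega_k=\omega_{k-1}$. Otherwise, (3) and (6) give
$$|\omega_{k-1}(y)-\omega_{k-1}(x)|\le C|y-x|\qquad(x\in F_k,\ y\in X).$$
Constants in this step may depend on $k$, but not on the radius $r$ below. Let $\eta$ be a Lipschitz extension of $\omega_{k-1}|_{F_k}$, and put $\zeta=\eta-\omega_{k-1}$. Then $\zeta$ is admissible, $|\zeta|\le C\operatorname{dist}(\cdot,F_k)$ on $X$, and $d_T\zeta=0$ a.e. on $F_k$.

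Take a cutoff $u$ equal to $1$ near $F_k$, supported in $\{\operatorname{dist}(\cdot,F_k)<r\}$, with $|\nabla u|\le C/r$. Then $\sup_X|u\zeta|\le Cr$. By (4),
$$\int|d_T(u\zeta)|\,d\mu\le\int_{\{0<\operatorname{dist}(\cdot,F_k)<r\}}(|d_T\zeta|+C)\,d\mu\longrightarrow0\qquad(r\to0).$$
For small $r$, the choices $u_k=u$ and $\omega_k=\omega_{k-1}+u\zeta=(1-u)\omega_{k-1}+u\eta$ therefore satisfy (6) and (7).

By (7), $\omega_k$ converges uniformly to a form $\tilde\omega$, and $d_T\omega_k$ converges in $L^1(\mu)$ to some $f$. The continuity of $\tilde\omega$ at points of $X\setminus E_0$ and the estimate on $L(1)$ follow. By (5) and (6),
$$L(w)=\lim_kD_{\omega_k}(w)=\lim_kD_\omega(\psi_kw).$$

Put $K=X\setminus\bigcup_k\operatorname{int}\{u_k=1\}$. This set is compact and misses every $F_k$, so $K\subset E$. If $w\in I_K$, finitely many of the sets $\operatorname{int}\{u_k=1\}$ cover $\operatorname{spt}T_w$. Then $\psi_kw=0$ a.e. for large $k$, and so $L(w)=0$. $\square$

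*Proof of sufficiency in Theorem A.* Let $\omega$ be as in the definition of removability. Fix $\varepsilon>0$ and apply Lemma 2. Put
$$o(x,r)=\operatorname{diam}\tilde\omega(X\cap B(x,r)),\qquad\rho_k(x)=\int_1^2o(x,s/k)\,ds.$$
The function $o$ is bounded, and $o(x,r)\le o(y,r+|x-y|)$. Hence each $\rho_k$ is continuous. The sequence $(\rho_k)$ is nonincreasing and tends to zero on $X\setminus E_0$.

For each $k$, take a finite smooth partition of unity $(\varphi_i)$ on $X$ subordinate to balls $B(x_i,1/k)$ with $x_i\in X$. The smooth form $\gamma_k=\sum_i\varphi_i\,\tilde\omega(x_i)$ satisfies $|\tilde\omega-\gamma_k|\le\rho_k$ on $X$. Put $g_k=|f-d_T\gamma_k|$. Since $D_{\gamma_k}=0$,
$$|L(w)|=\Big|\partial T_w(\tilde\omega-\gamma_k)-\int w(f-d_T\gamma_k)\,d\mu\Big|\le p_k(w)\qquad(w\in\mathcal B).$$

Excisability gives $w_1,\dots,w_N$ with $1-\sum w_k\in I_K$ and $\sum p_k(w_k)<\varepsilon$. Thus $|L(1)|\le\sum|L(w_k)|<\varepsilon$, and $|D_\omega(1)|\le\varepsilon(2+\mathbf M(\partial T))$. Let $\varepsilon\to0$. $\square$

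## 4. Removable pairs are excisable

**Lemma 3.** *Let $c\ge0$ be continuous on $X$, with support in an open set $U\subset\mathbb R^n$. Suppose that $h\in L^1(\mu)$ satisfies*
$$\Big|\int wh\,d\mu\Big|\le\int c\,d\|\partial T_w\|\qquad(w\in\mathcal B).$$
*Then for each $\delta>0$ there is a smooth form $\eta$, compactly supported in $U$, with $|\eta|\le c+\delta$ on $X$ and $\|d_T\eta-h\|_{L^1(\mu)}\le\delta$.*

*Proof.* Fix $0<\delta'\le\delta$, and consider the convex set
$$\mathcal C=\{d_T\eta:\eta\text{ smooth},\ |\eta|\le c+\delta'\text{ on }X\}\subset L^1(\mu).$$
Suppose $h\notin\overline{\mathcal C}$. By separation there is $w\in L^\infty(\mu)$ with $\sup_\eta T_w(d\eta)<\int wh\,d\mu$, where $\eta$ ranges over these forms. As the supremum is finite, $w\in\mathcal B$. The supremum then equals $\int(c+\delta')\,d\|\partial T_w\|$, which contradicts the hypothesis. So some such $\eta$ has $\|d_T\eta-h\|_{L^1}\le\delta'$.

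Testing the hypothesis with smooth $w$ shows that $h=0$ a.e. outside $\operatorname{spt}c$. Fix a cutoff $\chi$, independent of $\delta'$, supported in $U$ and equal to $1$ near $\operatorname{spt}c$. By (4),
$$\|d_T(\chi\eta)-h\|_{L^1}\le\delta'+\delta'\int|\nabla\chi|\,d\mu.$$
For small $\delta'$, the form $\chi\eta$ has the required properties. $\square$

Let $\mathcal M$ be the space of $(m-1)$-currents of finite mass supported in $X$. Let $L$ be a linear functional on $\mathcal B$, and let $b\ge0$ be continuous on $X$. We say that a linear functional $\Lambda$ on $\mathcal M$ *represents $L$ with bound $b$* if $|\Lambda(Q)|\le\int b\,d\|Q\|$ for all $Q\in\mathcal M$ and, for some $f\in L^1(\mu)$,
$$L(w)=\Lambda(\partial T_w)-\int wf\,d\mu\qquad(w\in\mathcal B).$$

**Lemma 4.** *(a) If $|L|\le p_k$, then $L$ is represented with bound $\rho_k$.*

*(b) If $\Lambda$ represents $L$ with bound $b$, and $t\ge0$ is smooth, then $Q\mapsto\Lambda(Q\llcorner t)$ represents $w\mapsto L(tw)$ with bound $tb$.*

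*Proof.* (a) By Hahn–Banach, extend $(\partial T_w,w)\mapsto L(w)$ to a functional on $\mathcal M\times L^\infty(\mu)$ dominated by the seminorm $\int\rho_k\,d\|Q\|+\int g_k|w|\,d\mu$. Let $\Lambda$ be its first component. The second component is bounded in the norm of $L^1(g_k\mu)$, so it is integration against a function in $L^1(\mu)$.

(b) By (2), $\Lambda(\partial T_{tw})=\Lambda((\partial T_w)\llcorner t)-\Lambda(T_w\llcorner dt)$. The last term is linear in $w$ and bounded by $C\int|w|\,d\mu$. It is therefore integration against a function in $L^\infty(\mu)$. $\square$

*Proof of necessity in Theorem A.* Suppose that (1) cannot be achieved for some $K$, $\varepsilon$, $(\rho_k)$ and $(g_k)$. Put $\rho_\infty=\lim\rho_k$, an upper semicontinuous function.

If $\int\rho_\infty\,d\beta>0$, then for some $a>0$ the compact set $H=\{\rho_\infty\ge a\}\subset E_0$ has $\beta(H)>0$. Choose a smooth $\eta$ with $((\partial T)\llcorner H)(\eta)\ne0$. Since $\mu(H)=0$, the form $\mathbf 1_H\eta$ is the desired counterexample. So we may assume that
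$$\int\rho_k\,d\beta\to0. \tag{8}$$

**Step 1: a functional supported on $K$.** Define a seminorm on $\mathcal B$ by
$$p(w)=\inf\Big\{\sum_{k\le N}p_k(w_k):\ N\ge1,\ w_k\in\mathcal B,\ w-\sum_{k\le N}w_k\in I_K\Big\}.$$
By assumption $p(1)>0$. Hahn–Banach gives a linear $L$ with $L(1)>0$ and $|L|\le p$. Thus $L=0$ on $I_K$, and $|L|\le p_k$ for every $k$.

Let $U_k=\{\operatorname{dist}(\cdot,K)<1/k\}$, and let $\chi_k$ be a cutoff supported in $U_k$ and equal to $1$ near $K$. Then $L(w)=L(\chi_kw)$. By Lemma 4, some $\Lambda_k'$ represents $L$ with bound $a_k=\chi_k\rho_k$.

**Step 2: representations with summable differences.** Set $\Lambda_1=\Lambda_1'$ and $b_1=a_1$. For $k\ge2$, choose a cutoff $t_k$ with
$$t_k=1\text{ on }\{b_{k-1}\ge2a_k\},\qquad t_k=0\text{ on }\{b_{k-1}\le2a_k-2^{-k}\}.$$
This is possible because the two sets are disjoint compact subsets of $X$. Define
$$\Lambda_k(Q)=\Lambda_{k-1}(Q\llcorner(1-t_k))+\Lambda_k'(Q\llcorner t_k),\qquad b_k=(1-t_k)b_{k-1}+t_ka_k.$$
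By Lemma 4(b), $\Lambda_k$ represents $L$ with bound $b_k$. By the choice of $t_k$, we have $0\le b_k\le2a_k$. Write
$$L(w)=\Lambda_k(\partial T_w)-\int wf_k\,d\mu. \tag{9}$$
Testing with smooth $w$ supported outside $\operatorname{spt}\chi_k$ shows that $f_k=0$ a.e. outside $U_k$.

Put $c_k=t_k(b_{k-1}+a_k)$, which is supported in $U_{k-1}$. By (9),
$$\Big|\int w(f_{k-1}-f_k)\,d\mu\Big|=\big|(\Lambda_{k-1}-\Lambda_k')((\partial T_w)\llcorner t_k)\big|\le\int c_k\,d\|\partial T_w\|. \tag{10}$$
Where $t_k>0$ we have $2a_k<b_{k-1}+2^{-k}$, and hence $b_{k-1}+a_k\le3(b_{k-1}-a_k)+2^{1-k}$. Multiplying by $t_k$ gives the telescoping bound
$$c_k\le3(b_{k-1}-b_k)+2^{1-k}. \tag{11}$$

**Step 3: the form.** By (10) and Lemma 3, for $k\ge2$ there are smooth forms $\eta_k$ supported in $U_{k-1}$ such that
$$|\eta_k|\le c_k+2^{-k}\text{ on }X,\qquad d_T\eta_k=f_{k-1}-f_k+e_k,\qquad\|e_k\|_{L^1}\le2^{-k}.$$
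By (11), for every $N\ge1$,
$$\sum_{k>N}|\eta_k|\le3b_N+3\cdot2^{-N}\le6\rho_N+3\cdot2^{-N}\quad\text{on }X. \tag{12}$$
So $\omega=\sum_{k\ge2}\eta_k$ is a bounded Borel form. Since $\rho_N$ and the partial sums are continuous, (12) gives
$$\limsup_{X\ni y\to x}|\omega(y)-\omega(x)|\le12\rho_N(x)+6\cdot2^{-N}.$$
Hence $\omega$ is continuous at each point of $X\setminus E_0$.

Outside $K$ the series is locally finite, so $\omega$ is smooth there. As $\mu(K)=0$ and $f_N$ vanishes outside $U_N$,
$$d_T\omega=f_1+\sum_{k\ge2}e_k\in L^1(\mu).$$
Finally, by dominated convergence,
$$\partial T(\omega)=\lim_N\sum_{k=2}^N\int d_T\eta_k\,d\mu=\int d_T\omega\,d\mu-\lim_N\int f_N\,d\mu.$$
By (8), $|\Lambda_N(\partial T)|\le2\int\rho_N\,d\beta\to0$. So (9) gives $-\int f_N\,d\mu\to L(1)$. Thus $D_\omega(1)=L(1)\ne0$, and (S) fails. $\square$

**Remark 5.** The criterion simplifies in two cases.

(a) If $E_0=\emptyset$, it suffices to test (1) with $\rho_k=2^{-k}$. Indeed, by Dini's theorem any allowed sequence has a subsequence with $\rho_{k_j}\le2^{-j}$.

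(b) Let $K$ be compact with $\mu(K)=0$. Then $(K,K)$ is removable if and only if, for each nonnegative $g\in L^1(\mu)$,
$$\inf\Big\{\mathbf M(\partial R)+\int g\,d\|R\|:\ R\text{ a piece},\ K\cap\operatorname{spt}(T-R)=\emptyset\Big\}=0.$$
This condition gives (1) with $N=1$. Conversely, take cutoffs $\chi_k\downarrow\mathbf 1_K$ equal to $1$ near $K$. Apply (1) with $\rho_k=\chi_k$ and $g_k=g+|\nabla\chi_k|$, put $R=\sum R_k\llcorner\chi_k$, and use (2). Thus a weighted version of strong disposability is necessary as well as sufficient.

## 5. Proof of Theorem B

Write $e(u)=\mathbf M(T\llcorner du)$. The *join* of finitely many cutoffs $u_i$ is the cutoff $v=1-\prod(1-u_i)$. It equals $1$ wherever some $u_i$ does, and it satisfies $v\le\sum u_i$ and $e(v)\le\sum e(u_i)$.

**Lemma 6.** *If $v_j$ are cutoffs with $\int v_j\,d\mu+e(v_j)\to0$, then $\mathbf M(\partial T_{v_j})\to0$.*

*Proof.* By (2), $(\partial T)\llcorner v_j=\partial T_{v_j}+T\llcorner dv_j\to0$ as currents. So every weak* cluster point of $(v_j)$ in $L^\infty(\beta)$ is zero, and $\int v_j\,d\beta\to0$. By (2) again, $\mathbf M(\partial T_{v_j})\le\int v_j\,d\beta+e(v_j)\to0$. $\square$

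*Proof of part 1.* Write $E=\bigcup_{j\ge1}A_j$ with $\mathcal P_T(A_j)<C_j<\infty$. The definition of $\mathcal P_T$ gives $\mu(E)=0$. We verify (1). By scaling the weights, we may take $\varepsilon=1$.

Say that a family of cutoffs $u$ *covers* a set if the sets $\operatorname{int}\{u=1\}$ do. Since $\mathcal P_T(E_0)=0$, Lemma 6 and the integrability of $g_1$ give a family $\mathcal U_0$ covering $E_0$ such that every join $v$ of its members satisfies
$$e(v)\le1,\qquad p_1(v)<\tfrac12.$$
Let $G=\bigcup_{u\in\mathcal U_0}\operatorname{int}\{u=1\}$ and $M_j=\mathbf M(\partial T)+1+C_1+\dots+C_j$. By Dini's theorem, $\rho_k\to0$ uniformly on $X\setminus G$. Choose $1<k_1<k_2<\cdots$ so that the compact sets
$$H_j=\{\rho_{k_j}\ge2^{-j-2}/M_j\}$$
lie in $G$. For each $j\ge1$, choose a family $\mathcal U_j$ covering $A_j$ such that every join $v$ of its members satisfies
$$e(v)\le C_j,\qquad\int g_{k_j}v\,d\mu\le2^{-j-2}.$$

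By compactness, there are $N$ and joins $v_j$ from $\mathcal U_j$, $1\le j\le N$, that together cover $K$. There is also a join $v_0$ from $\mathcal U_0$ equal to $1$ near $H_1\cup\dots\cup H_N$. Put
$$w_j=v_j\prod_{0\le i<j}(1-v_i),\qquad0\le j\le N.$$
Then $\sum w_j=1$ near $K$, and $p_1(w_0)<1/2$.

For $j\ge1$, (2) gives $\mathbf M(\partial T_{w_j})\le M_j$, and $w_j$ vanishes near $H_j$. Hence $p_{k_j}(w_j)\le2^{-j-1}$. So (1) holds with $R_1=T_{w_0}$, $R_{k_j}=T_{w_j}$, and all other pieces zero. Apply Theorem A. $\square$

*Proof of part 2.* The set $X\setminus Z_T$ is the union of the sets
$$Y_j=\{x\in X:\mu(B(x,r))\le jr^m\text{ for all }r>0\}.$$
Let $A\subset Y_j$ have finite $\mathcal H^{m-1}$ measure, and let $\delta>0$. Cover $A$ by open balls $B(x_i,r_i)$ with $x_i\in A$, $r_i<\delta$, and $\sum r_i^{m-1}\le C\mathcal H^{m-1}(A)+\delta$.

Take cutoffs $u_i$ equal to $1$ on these balls, supported in the doubled balls, with $|\nabla u_i|\le2/r_i$. Then $e(u_i)\le Cjr_i^{m-1}$ and $\int u_i\,d\mu\le Cj\delta r_i^{m-1}$. Letting $\delta\to0$ gives
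$$\mathcal P_T(A)\le Cj\,\mathcal H^{m-1}(A).$$
By countable subadditivity, the hypotheses of part 2 imply those of part 1. $\square$

## 6. Proof of Theorem C

Let $\omega$ be as in the definition of removability for $(E_0,E_0\cup E_1\cup\Sigma)$. In a bi-Lipschitz chart we have $\mu(B(x,r))\le Cr^m$ for small $r$. So $Z_T\subset\Sigma$ in both parts of the theorem.

Let the sets $G_j$ witness the disposability of $\Sigma$. Let $S=T\llcorner G$ be a normal current with $E_0\cap\operatorname{spt}S=\emptyset$. If $E_0=\emptyset$, take $S=T$. Put $S_j=T\llcorner(G\cap G_j)$. We claim that
$$\|\partial S_j\|\le\|\partial S\|+\|\partial(T\llcorner G_j)\|. \tag{13}$$

This is trivial if $S=T$. Otherwise we follow Julia's argument for the heredity of weak regularity [J1, §4.1]. The claim is local and $\operatorname{spt}S_j$ misses $\Sigma$, so we may work in a chart. By slicing, each point of $\operatorname{spt}S_j$ is the centre of a small open ball $V$ in a chart such that $S\llcorner V$ and $T\llcorner(G_j\cap V)$ are normal.

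These two currents have the form $\theta\phi_\#(\mathbf E^m\llcorner A_i)$, $i=1,2$. Pushing forward by a Lipschitz extension of $\phi^{-1}$ shows that $A_1$ and $A_2$ have finite perimeter. The current $S_j\llcorner V$ corresponds to $A_1\cap A_2$. For each of these three sets $A'$, the area formula and the injectivity of $\phi$ give
$$\|\partial\phi_\#(\mathbf E^m\llcorner A')\|=\mathcal H^{m-1}\llcorner\phi(\partial_*A'),$$
where $\partial_*$ is the essential boundary. Since $\partial_*(A_1\cap A_2)\subset\partial_*A_1\cup\partial_*A_2$, (13) follows.

The normal current $S_j$ has finite upper density everywhere. On its support, $\omega$ is continuous, and pointwise Lipschitz outside $E_1$. Theorem B(2) therefore gives
$$\partial S_j(\omega)=\int_{G\cap G_j}d_T\omega\,d\mu.$$
We have $\mathbf M(S-S_j)\to0$, and the masses $\mathbf M(\partial S_j)$ are bounded by (13). So $\partial S_j\to\partial S$ weakly as measures on $\operatorname{spt}S$, where $\omega$ is continuous. Hence $\partial S(\omega)=\int_Gd_T\omega\,d\mu$.

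If $E_0=\emptyset$, this is (S). Otherwise, strong disposability lets us choose $S$ with $\mathbf M(T-S)+\mathbf M(\partial(T-S))$ arbitrarily small. Since $\omega$ is bounded and $d_T\omega$ is integrable, (S) follows. $\square$

## 7. Proof of Theorem D

Let $d=m-1\ge1$. A closed set $\Gamma$ of positive diameter is *uniformly $d$-rectifiable* if there is a constant $C$ such that, for all $x\in\Gamma$ and $0<r<\operatorname{diam}\Gamma$:

- $C^{-1}r^d\le\mathcal H^d(\Gamma\cap B(x,r))\le Cr^d$;
- some $C$-Lipschitz image of a ball of radius $r$ in $\mathbb R^d$ meets $\Gamma\cap B(x,r)$ in a set of measure at least $C^{-1}r^d$.

Bi-Lipschitz images of closed $d$-cubes are examples.

For a finite $\mathbb R^n$-valued measure $\lambda$, put
$$\mathcal R^*\lambda(x)=\sup_{r>0}\Big|\int_{|y-x|>r}\frac{y-x}{|y-x|^m}\cdot d\lambda(y)\Big|,\qquad M\lambda(x)=\sup_{r>0}\frac{|\lambda|(B(x,r))}{r^{m-1}}.$$
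We use the following known estimates. If $\Gamma$ is uniformly $d$-rectifiable and $\sigma=\mathcal H^d\llcorner\Gamma$, then
$$\|\mathcal R^*(g\sigma)\|_{L^2(\sigma)}\le C\|g\|_{L^2(\sigma)},\qquad\sigma\{\mathcal R^*\lambda+M\lambda>t\}\le\frac Ct\,|\lambda|(\mathbb R^n). \tag{14}$$
The first is David's theorem; see [DS]. The second follows from it by Calderón–Zygmund theory; see [To, Chapter 2].

By Theorem B(2), Theorem D is a consequence of the next proposition.

**Proposition 7.** *Let $T$ be a mass-minimizing integral current. Then $Z_T\subset\operatorname{spt}\partial T$, and $\mathcal P_T(Z_T\cap\Gamma)=0$ for every uniformly $(m-1)$-rectifiable set $\Gamma$.*

*Proof.* **Step 1: first variation.** Let $\xi$ be a smooth compactly supported vector field, and put $h_s(x)=h(s,x)=x+s\xi(x)$. For $s>0$, the integral current $h_{s\#}T-h_\#([0,s]\times\partial T)$ has boundary $\partial T$. Minimality gives
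$$\mathbf M(T)\le\mathbf M(h_{s\#}T)+s\int|\xi|\,d\beta+O(s^2).$$
Applying this to $\pm\xi$ yields $|\int\operatorname{div}_T\xi\,d\mu|\le\int|\xi|\,d\beta$, where $\operatorname{div}_T$ is the tangential divergence. So there is a vector measure $\lambda$ with
$$\int\operatorname{div}_T\xi\,d\mu=\int\xi\cdot d\lambda,\qquad|\lambda|\le\beta\ll\mathcal H^{m-1}.$$
Since $X$ is compact, this identity holds for all smooth $\xi$.

**Step 2: a density bound.** Fix $x$ and $r>0$. Write $z=y-x$, and take $\xi(y)=z(|z|^2+r^2)^{-m/2}$. Its divergence along any $m$-plane is at least $mr^2(|z|^2+r^2)^{-m/2-1}$. Hence
$$r^{-m}\mu(B(x,r))\le C\int\xi\cdot d\lambda.$$
Since $|\xi|\le|z|^{1-m}$, the right side is bounded in $r$ when $x\notin\operatorname{spt}\partial T$. This proves the first assertion.

We also have $|\xi|\le r^{1-m}$ for $|z|\le r$, and $|\xi-z|z|^{-m}|\le Cr^2|z|^{-m-1}$ for $|z|>r$. Summing over dyadic annuli gives
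$$\Phi(x):=\sup_{r>0}r^{-m}\mu(B(x,r))\le C\big(\mathcal R^*\lambda(x)+M\lambda(x)\big). \tag{15}$$

**Step 3: decay of the level sets.** Let $\sigma=\mathcal H^{m-1}\llcorner\Gamma$. We claim that
$$t\,\sigma\{\Phi>t\}\to0\qquad(t\to\infty). \tag{16}$$
Let $\varepsilon>0$. Since $\lambda\llcorner\Gamma\ll\sigma$ and $\Gamma$ is closed, we can write $\lambda=g\sigma+\lambda'+\lambda''$. Here $g$ is bounded with compact support, $\lambda'$ is supported at positive distance from $\Gamma$, and $|\lambda''|(\mathbb R^n)<\varepsilon$.

The functions $M(g\sigma)$, $M\lambda'$ and $\mathcal R^*\lambda'$ are bounded on $\Gamma$, and $\mathcal R^*(g\sigma)\in L^2(\sigma)$. By (14) and (15), $\limsup_{t\to\infty}t\,\sigma\{\Phi>t\}\le C\varepsilon$. This proves (16).

**Step 4: covering.** Let $t$ be large. For $x\in Z_T\cap\Gamma$, let $r_x$ be the largest radius of the form $2^j$, $j\in\mathbb Z$, with $\mu(B(x,r_x))>tr_x^m$. Then
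$$r_x\le(\mathbf M(T)/t)^{1/m},\qquad\mu(B(x,8r_x))\le t(8r_x)^m,\qquad B(x,r_x)\subset\{\Phi>2^{-m}t\}.$$
Choose disjoint balls $B(x_i,r_i)$ from this family whose fivefold enlargements cover $Z_T\cap\Gamma$. Take cutoffs $u_i$ equal to $1$ on $B(x_i,5r_i)$, supported in $B(x_i,8r_i)$, with $|\nabla u_i|\le1/r_i$. For large $t$, the lower regularity of $\Gamma$ gives
$$\sum_i\Big(e(u_i)+\int u_i\,d\mu\Big)\le Ct\sum_ir_i^{m-1}\le Ct\,\sigma\{\Phi>2^{-m}t\}.$$
By (16) this tends to zero as $t\to\infty$. Hence $\mathcal P_T(Z_T\cap\Gamma)=0$. $\square$

## 8. Proof of Theorem E

As Julia suggested, we use an oscillating graph. Choose $\chi\in C_c^\infty((1/2,2))$ with $\sum_{k\in\mathbb Z}\chi(2^kr)^2=1$ for all $r>0$, and put $\chi_k(r)=\chi(2^kr)$. In cylindrical coordinates $(r,\theta,z)$, define
$$h(r,\theta)=\sum_{k\ge0}2^{-k}\chi_k(r)\sin(2^k\theta)\quad(0<r\le1),\qquad h(0,\theta)=0.$$
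For each $r$, at most two consecutive terms are nonzero. Hence $|h|\le Cr$ and $|h_r|+|h_\theta|\le C$.

The map $F(r,\theta)=(r\cos\theta,r\sin\theta,h(r,\theta))$ is therefore Lipschitz on $[0,1]\times[0,2\pi]$. Let $T$ be the push-forward of this rectangle. It is an integral current whose boundary is the closed curve $F(1,\cdot)$. Away from $0$ it is a smooth graph with boundary. The current $T\llcorner\{r<s\}$ has mass at most $Cs$, and its boundary $F(s,\cdot)$ has length at most $C$. So $\{0\}$ is disposable.

Put $v(r,\theta)=\int_0^\theta h_\theta(r,\theta')^2\,d\theta'$. Expanding the square gives
$$v=\frac\theta2+\sum_{k\ge0}2^{-k}\Big[\frac{\chi_k^2}4\sin(2^{k+1}\theta)+\chi_k\chi_{k+1}\Big(\sin(2^k\theta)+\frac13\sin(3\cdot2^k\theta)\Big)\Big].$$
Thus $v_r$ is bounded and $2\pi$-periodic in $\theta$. Define $\omega(0)=0$ and, for $r>0$,
$$\omega=h_\theta\,dz+(v_r-h_rh_\theta)\,dr.$$
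This form is bounded, and smooth on $X\setminus\{0\}$. Its pullback is
$$F^*\omega=h_\theta^2\,d\theta+v_r\,dr=dv.$$
Hence $d_T\omega=0$, while $\partial T(\omega)=v(1,2\pi)-v(1,0)=\pi$. By Theorem B(2), the origin has infinite upper density, so it is singular. $\square$

In particular, strong disposability of $E_0$ in Theorem C cannot be replaced by $\mathcal H^{m-1}(E_0)=0$, and the condition on $E\cap Z_T$ in Theorem B(2) cannot be omitted.
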